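# Orthogonal codes are optimal for every compound memoryless channel with a free input

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Mitra proved that orthogonal codes achieve the capacity per unit cost of a compound memoryless channel with a zero-cost input, provided that the alphabets are finite and the uncertainty set is convex. We remove both hypotheses. For finite input alphabets and positive capacity, we also prove a non-asymptotic version: every code of cost $\nu$ can be replaced by an orthogonal code with the same number of messages, no larger maximal error, and cost $\nu+O(\log\nu)$. The logarithmic order is best possible, and the bound fails for countable input alphabets. Finally, for finite alphabets and noise of uniformly full support, we determine the second-order asymptotics and attain them with orthogonal codes and a channel-independent decoder.

## 1. Setting and previous results

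A *compound channel* consists of an input set $\mathcal X$, a measurable output space $\mathcal Y$, a nonempty state set $\mathcal S$, and probability measures $W_s(\cdot|x)$. The state is fixed during transmission and unknown at both ends.

There is a free letter $0$ with cost $c(0)=0$. The remaining letters form a nonempty set $\mathcal X'$ and have costs $0<c(x)<\infty$. Write $Q_s=W_s(\cdot|0)$. A word $u\in\mathcal X^k$ has cost $c(u)=\sum_i c(u_i)$ and output law $W_s^u=\prod_iW_s(\cdot|u_i)$. We call an all-zero word *silent*. Logarithms are natural unless marked otherwise.

A *code* consists of words $x_1,\dots,x_M\in\mathcal X^n$, with $n$ unrestricted, and a measurable decoder $\phi:\mathcal Y^n\to\{1,\dots,M\}$. Its cost is $\max_m c(x_m)$. Its average and maximal errors are
$$\sup_s\frac1M\sum_m W_s^{x_m}(\phi\ne m)\qquad\text{and}\qquad \sup_{s,m}W_s^{x_m}(\phi\ne m).$$
The *capacity per unit cost* $C\in[0,\infty]$ is the supremum of the rates $R$ for which there are codes of cost at most $\nu$, with $\log M\ge R\nu$, whose average error tends to zero as $\nu\to\infty$.

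The *orthogonal code* with pulse $u\in\mathcal X^k$ uses an $M\times k$ array. Message $m$ puts $u$ in row $m$ and leaves the other rows silent. The code is *plain* if $u$ contains no zero. Plain orthogonal codes are exactly the "mixed strategy" codebooks of Zhang and Mitra [1].

For $0<\varepsilon<1$, let $E^*(M,\varepsilon)$ be the infimum of the costs of codes with $M$ messages and maximal error at most $\varepsilon$. Let $M^*(\nu,\varepsilon)$ be the supremum of the sizes of codes with cost at most $\nu$ and maximal error at most $\varepsilon$. Define $E^\perp$ and $M^\perp$ in the same way for orthogonal codes.

### Previous results

Put $D_s(x)=D(W_s(\cdot|x)\|Q_s)$.

* For a single known state, Verdú [2] proved that $C=\sup_{x\ne0}D_s(x)/c(x)$ and that orthogonal codes achieve it. Ding, Pavlichin and Wilde [3] extended this to known quantum channels.
* For finite alphabets and a compact **convex** uncertainty set, Zhang and Mitra [1, Proposition 7] proved that plain orthogonal codes achieve $C$. They treated several continuous models individually and left the removal of their hypotheses open. To my knowledge, this is still the most general optimality theorem for orthogonal codes on compound channels.
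* For the known Gaussian channel, Polyanskiy, Poor and Verdú [4] proved optimality of orthogonal codes beyond first order. A recent preprint of Mulgund [5] gives the exact finite-energy optimum for that channel.
* For rates per channel use, Abbe and Zheng [6] constructed generalized linear decoders for certain nonconvex uncertainty sets. Polyanskiy [7] found the dispersion of compound discrete channels under regularity assumptions. Neither result concerns orthogonal codes.

## 2. New results

**Theorem 1 (arbitrary channels).** Let $\mathcal X$, $\mathcal Y$ and $\mathcal S$ be arbitrary.

**(a)** For every $0<R<C$, there are plain orthogonal codes of cost at most $\nu$, with $\lceil e^{R\nu}\rceil$ messages, whose maximal error tends to zero exponentially in $\nu$.

**(b)** If $C>0$, there is a constant $K_0$, depending only on the channel, with the following property. For every code and every $0<\delta<1$, there is a code with the same messages whose codewords have pairwise disjoint supports. Its cost is larger by at most $K_0\log(2/\delta)$, and its error probability for each message and state is larger by at most $\delta$.

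Part (b) allows different pulses in different rows and a small increase in error. The next theorem needs neither allowance.

**Theorem 2 (logarithmic loss).** Let $\mathcal X$ be finite, with $\mathcal Y$ and $\mathcal S$ arbitrary. Put $c_{\min}=\min_{x\ne0}c(x)$ and $c_\Sigma=\sum_xc(x)$.

**(a)** For all $\nu\ge0$ and $0<\varepsilon<1$,
$$M^\perp(\nu+c_\Sigma,\varepsilon)\ \ge\ \frac{\varepsilon\,M^*(\nu,\varepsilon)}{2(\nu/c_{\min}+2)^{|\mathcal X|+1}}.$$

**(b)** If $C>0$, there is a constant $K$, depending only on the channel, such that for all $M$ and $0<\varepsilon<1$,
$$E^*(M,\varepsilon)\le E^\perp(M,\varepsilon)\le E^*(M,\varepsilon)+K\log\frac{E^*(M,\varepsilon)+2}{\varepsilon}.$$

Thus, at fixed $\varepsilon$, orthogonality adds only $O(\log k)$ to the cost of sending $k$ bits.

**Theorem 3 (sharpness).** Fix $0<\varepsilon<1$ and put $\Gamma(k)=E^\perp(2^k,\varepsilon)-E^*(2^k,\varepsilon)$.

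**(a)** There is a channel with $|\mathcal X|=|\mathcal Y|=3$ and $C=\log2$ for which $\Gamma(k)\ge(\frac12-o(1))\log_2k$ along an infinite sequence of $k$.

**(b)** There is a channel with countable $\mathcal X$ and $C=\log 2$ for which $\Gamma(k)\ge2\sqrt k-O(1)$.

These theorems need no formula for $C$, but one is available under compactness. Let $\mathcal R$ be the set of finitely supported $r:\mathcal X'\to[0,\infty)$ with $\sum_xr(x)c(x)=1$. Put $D(r,s)=\sum_xr(x)D_s(x)$, where $0\cdot\infty=0$.

**Proposition 4.** Always $C\le\sup_{r\in\mathcal R}\inf_sD(r,s)$. Equality holds if $\mathcal Y$ is Polish, $\mathcal S$ is compact, and $s\mapsto W_s(\cdot|x)$ is weakly continuous for each $x$.

For finite alphabets this formula is in [1, Proposition 5]. In that case error probabilities are continuous in the transition matrix, so we may replace $\mathcal S$ by its closure.

For finite alphabets there is also an explicit decoder. Consider a plain pulse containing $t_x$ copies of each letter $x$. Let $\hat Q$ be the empirical distribution of the whole received array. Let $\hat P_{m,x}$ be the empirical distribution of row $m$ in the columns where the pulse equals $x$. Decode to a row maximizing
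$$S_m=\sum_{x:\,t_x>0}t_x\,D(\hat P_{m,x}\|\hat Q).\tag{1}$$
This rule does not depend on $\mathcal S$.

**Theorem 5 (universal decoding and second order).** Let $\mathcal X,\mathcal Y$ be finite and let $\mathcal S$ be any closed set of transition matrices.

**(a)** Plain orthogonal codes with decoder (1) achieve every rate below $C$.

**(b)** Suppose that $C>0$ and $Q_s(y)>0$ for all $s,y$. Fix $0<\varepsilon<1$ and let $z=\Phi^{-1}(\varepsilon)$, where $\Phi$ is the standard normal distribution function. Let $V_s(x)$ be the variance of $\log\frac{W_s(Y|x)}{Q_s(Y)}$ under $W_s(\cdot|x)$, and put
$$V(r,s)=\sum_xr(x)V_s(x),\qquad G(\nu)=\max_{r\in\mathcal R}\min_{s}\Big[\nu D(r,s)+z\sqrt{\nu V(r,s)}\Big].$$
Then
$$\log M^*(\nu,\varepsilon)=G(\nu)+O(\log\nu),$$
and plain orthogonal codes with decoder (1) attain this expansion. Moreover,
$$G(\nu)=\nu C+\sqrt\nu\,\max_{r\in\mathcal R^*}\min_{\pi\in\Pi^*}\ z\!\int\!\sqrt{V(r,s)}\,\pi(ds)+o(\sqrt\nu).\tag{2}$$
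Here $\mathcal R^*=\{r\in\mathcal R:\min_sD(r,s)=C\}$, and $\Pi^*$ is the set of probability measures on $\mathcal S$ with $\int D_s(x)\,\pi(ds)\le Cc(x)$ for all $x$.

**The decoder of [1] has to be changed.** That decoder applies one score function to each row separately, selects the largest score, and counts ties as errors. Take $\mathcal X=\{0,1\}$ and $c(1)=1$, and let the states be the binary symmetric channels with crossover probabilities $p$ and $1-p$, where $0<p<\frac12$. In a plain code, changing the state exchanges the laws of a sent row and a silent row. The probabilities that the sent row outscores a given silent row therefore sum to at most one over the two states. So the error is at least $\frac12$, although $C=(1-2p)\log\frac{1-p}p>0$.

**Sources of ideas.** Turning a code into a test against an uninformative channel is the idea of the meta-converse [8]. Here the test is used to build a new code. Rule (1) adapts the empirical-divergence tests of universal outlier detection [9, 10]. Formula (2) is a nonlinear analogue of Mills's formula for the marginal value of a game [11], and a counterpart of the dispersion formula in [7].

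## 3. Proof of Theorem 1

A *$(p,\beta)$-detector* is a pulse $u\in\mathcal X^k$ with a measurable acceptance set $A\subseteq\mathcal Y^k$ such that
$$W_s^u(A)\ge p\quad\text{and}\quad Q_s^k(A)\le\beta\qquad\text{for every }s.$$
Its cost is $c(u)$. Use $u$ in an orthogonal code with $M$ rows and decode to the first accepted row, or arbitrarily if there is none. Given the state and message, the rows are independent. The success probability is therefore at least
$$p\,\big(1-(M-1)\beta\big).\tag{3}$$
Concatenating a $(p,\beta)$-detector with a $(p',\beta')$-detector, and requiring both to accept, gives a $(pp',\beta\beta')$-detector.

For any code, put $q_s(m)=Q_s^n(\phi=m)$. We will repeatedly use the identity
$$\sum_mq_s(m)=1\qquad\text{for every }s.\tag{4}$$

The first construction uses an entire codebook as the pulse.

**Lemma 6.** Suppose that a code $x_1,\dots,x_N$ has cost at most $\nu_0$ and average error at most $\eta\in(0,\frac12)$. Put $J=(1-2\eta)\log N-\log2$. For every integer $L\ge1$, with $\ell=LN$, there is a $(1-e^{-2\eta^2\ell},e^{-J\ell})$-detector of cost at most $\ell\nu_0$. Its pulse consists of $L$ copies of the concatenation $x_1\cdots x_N$.

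*Proof.* Apply $\phi$ to each of the $\ell$ output blocks. Let $T$ count the blocks for which $\phi$ returns the index of the codeword that the pulse has in that block. Accept if $T\ge(1-2\eta)\ell$.

If the pulse is sent, $T$ is a sum of $\ell$ independent indicators and $\mathbb ET\ge(1-\eta)\ell$. By Hoeffding's inequality, the rejection probability is at most $e^{-2\eta^2\ell}$.

Under silence, the arithmetic–geometric mean inequality and (4) give
$$\mathbb E N^T=\prod_{m=1}^N\big(1+(N-1)q_s(m)\big)^L\le\Big(1+\frac{N-1}N\Big)^{\ell}\le2^\ell.$$
By Markov's inequality, the acceptance probability is at most $2^\ell N^{-(1-2\eta)\ell}=e^{-J\ell}$. Both bounds hold for every $s$. ∎

*Proof of Theorem 1(a).* Choose $R'\in(R,C)$ and $\eta\in(0,\frac12)$ with $(1-2\eta)R'>R$. For a sufficiently large $\nu_0$, there is a code as in Lemma 6 with $\log N\ge R'\nu_0$ and $J>R\nu_0$. Fix this code.

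Given a large $\nu$, take $L=\lfloor\nu/(N\nu_0)\rfloor$ and $M=\lceil e^{R\nu}\rceil$. The resulting orthogonal code has cost at most $\nu$. By the union bound, its maximal error is at most
$$\xi=e^{-2\eta^2\ell}+Me^{-J\ell},$$
which is exponentially small in $\nu$.

It remains to make the code plain. Suppose that $x_1\cdots x_N$ has $a$ nonzero letters and $b$ zeros. We have $a\ge1$, since the detector distinguishes the pulse from silence. Delete all zeros from the pulse, leaving rows of length $La$. Fix three disjoint sets $H_1,H_2,H_3$, each of $\lceil b/a\rceil$ rows.

Decoder $i$ takes $Lb$ outputs from the rows in $H_i$ and inserts them in the deleted positions of every row outside $H_i$. It then applies the detector to these completed rows. If the sent row is outside $H_i$, each completed row has the same marginal law as before the deletion. The union bound needs no independence between rows, so decoder $i$ errs with probability at most $\xi$.

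The sent row lies outside at least two of the three sets. A majority vote of the three decoders therefore errs with probability at most $2\xi$. ∎

Keeping the same fixed code and taking $L$ of order $\log(1/\delta)$ in Lemma 6 gives the following.

**Corollary 7.** If $C>0$, there is a constant $K_0$ such that, for every $0<\delta\le\frac12$, there is a $(1-\delta,\delta)$-detector of cost at most $K_0\log(1/\delta)$.

*Proof of Theorem 1(b).* Let $v$ be the pulse of a $(1-\delta/2,\delta/2)$-detector from Corollary 7. Send message $m$ by putting $x_mv$ in row $m$ and leaving the other rows silent. Accept row $j$ if its first part is decoded as $j$ and its second part passes the detector. Output the first accepted row.

The sent row is rejected with probability at most its original error probability plus $\delta/2$. By (4), the probability that some silent row is accepted is at most $\frac\delta2\sum_jq_s(j)=\frac\delta2$. ∎

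## 4. Proof of Theorem 2

Put $d=|\mathcal X'|$ and $w=\lfloor\nu/c_{\min}\rfloor$.

We use the Efron–Stein inequality [12, Theorem 3.1]. If $f$ is a bounded function of independent variables $Z_i$, and $f_i$ is obtained by replacing $Z_i$ by an independent copy, then $\operatorname{Var}f\le\frac12\sum_i\mathbb E(f-f_i)^2$. Each pair $(f,f_i)$ is exchangeable, so for an indicator $f$ this reads
$$\operatorname{Var}f\le\sum_i\Pr(f=0,\ f_i=1).\tag{5}$$

**Lemma 8.** A code with $M$ messages, cost at most $\nu$ and maximal error at most $\varepsilon$ yields a $(p,\beta)$-detector of cost at most $\nu+c_\Sigma$, where
$$p=(1-\varepsilon)\Big(1+\frac\varepsilon{w+1}\Big),\qquad\beta=\frac{2(w+2)^{d+1}}M.$$

*Proof.* **Step 1: one pulse with many tests.** Every codeword has at most $w$ nonzero letters, so at most $(w+1)^d$ compositions occur. Hence there is a set $\mathcal M$ of $N\ge M/(w+1)^d$ messages whose codewords are all rearrangements of one word $v0^{n-k}$, with $v\in(\mathcal X')^k$ and $k\le w$.

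For $m\in\mathcal M$, choose a permutation of coordinates taking $x_m$ to $v0^{n-k}$. Let $A_m$ be the image of $\phi^{-1}(m)$ under this permutation. Since the channel is memoryless, for every $s$,
$$W_s^{v0^{n-k}}(A_m)\ge1-\varepsilon,\qquad Q_s^n(A_m)=q_s(m).$$
The receiver may thus choose any of these tests without telling the sender.

**Step 2: choosing a test at no cost.** Append $N^2$ silent blocks of length $n$ and apply $\phi$ to each. Let $\hat q(m)$ be the fraction decoded as $m$, and let $\hat m$ be the first minimizer of $\hat q$ on $\mathcal M$. Then $\hat q(\hat m)\le1/N$. By (4),
$$\mathbb E\max_m|\hat q(m)-q_s(m)|\le\Big(\sum_m\operatorname{Var}\hat q(m)\Big)^{1/2}\le\frac1N.$$
Therefore $\mathbb Eq_s(\hat m)\le2/N$.

Let $f$ indicate that the first $n$ outputs lie in $A_{\hat m}$. Those outputs are independent of $\hat m$. So $f=1$ with probability $p_s\ge1-\varepsilon$ when the pulse is sent, and with probability at most $2/N$ under silence.

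**Step 3: raising the detection probability.** Write $f=f(Z_0,Z_1,\dots,Z_k)$. Here $Z_1,\dots,Z_k$ are the outputs at the letters of $v$, and $Z_0$ collects the outputs at all the zero letters.

Append one spare copy of each letter of $\mathcal X'$, at cost $c_\Sigma$. Also append a spare copy of the whole collection of zero letters. For $0\le i\le k$, let $f_i$ be the value of $f$ when $Z_i$ is replaced by the output of the corresponding spare. Accept if any of $f,f_0,\dots,f_k$ equals one.

Under silence, the acceptance probability is at most $2(k+2)/N\le\beta$.

When the pulse is sent, each replacement is an independent copy of the variable it replaces. Several indices may share a spare. This does not affect (5), whose $i$th term depends only on the law of $(f,f_i)$. Hence some $i$ satisfies $\Pr(f=0,f_i=1)\ge p_s(1-p_s)/(w+1)$, and the acceptance probability is at least
$$p_s+\frac{p_s(1-p_s)}{w+1}.$$
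This expression is nondecreasing in $p_s\in[0,1]$, so it is at least $p$. ∎

*Proof of Theorem 2.* Observe that
$$\Big(1+\frac\varepsilon{w+1}\Big)\Big(1-\frac\varepsilon{w+2}\Big)=1+\frac{\varepsilon(1-\varepsilon)}{(w+1)(w+2)}\ge1.\tag{6}$$

For (a), use the detector of Lemma 8 with $M'=\lceil\varepsilon M/(2(w+2)^{d+2})\rceil$ rows. Then $(M'-1)\beta\le\varepsilon/(w+2)$. By (3) and (6), the maximal error is at most $\varepsilon$. Since $d+2=|\mathcal X|+1$, this proves (a).

For (b), take $\nu=E^*(M,\varepsilon)$. This is finite by Corollary 7 and (3). It is attained because only finitely many costs lie below any given bound.

Concatenate the detector of Lemma 8 with that of Corollary 7, using $\delta=\varepsilon/(3(w+2)^{d+2})$. With all $M$ rows, (3) gives success probability at least
$$p(1-\delta)\big(1-2\delta(w+2)^{d+1}\big)\ge p\Big(1-\frac\varepsilon{w+2}\Big)\ge1-\varepsilon.$$
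The extra cost is at most $c_\Sigma+K_0\log(1/\delta)$, which is at most $K\log\frac{\nu+2}\varepsilon$ for a suitable $K$. ∎

## 5. Proof of Proposition 4

**Upper bound.** Take a code of cost at most $\nu$ and average error at most $\varepsilon$. Let $t(x)$ be the average number of occurrences of $x\in\mathcal X'$ in a codeword. Then $t\le\nu r$ for some $r\in\mathcal R$. For every $s$, Fano's inequality gives
$$(1-\varepsilon)\log M-\log2\le I_s(\text{message};Y^n)\le\frac1M\sum_mD(W_s^{x_m}\|Q_s^n)\le\nu D(r,s).$$
Taking the infimum over $s$ proves the bound.

**Equality.** Let $0<R<\inf_sD(r,s)$. Rounding up a large multiple of $r$ gives a word $u$, of length $k$ say, with
$$\inf_sD(W_s^u\|Q_s^k)>a:=Rc(u).$$
On a Polish space, the Donsker–Varadhan formula states that $D(P\|Q)=\sup_g[\mathbb E_Pg-\log\mathbb E_Qe^g]$, the supremum being over bounded continuous $g$. After shifting $g$ by a constant, each $s$ therefore has such a $g$ and an $\eta>0$ with
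$$\mathbb E_{W_s^u}g>a+\eta,\qquad\mathbb E_{Q_s^k}e^g<1-2\eta.\tag{7}$$
These conditions are open in $s$. By compactness, there are functions $g_1,\dots,g_h$ and one $\eta>0$ such that each state satisfies (7) for some $g_j$.

Take a pulse consisting of $L$ copies of $u$ followed by $bL$ silent blocks of length $k$, where $b$ is a large fixed integer. Accept if some $j$ satisfies both of the following conditions:

1. The sum of $g_j$ over the first $L$ blocks is at least $La$.
2. The average of $e^{g_j}$ over the last $bL$ blocks is at most $1-\eta$.

When the pulse is sent, Hoeffding's inequality shows that the acceptance probability tends to one uniformly in $s$.

Under silence, fix $s$ and $j$. If $\mathbb E_{Q_s^k}e^{g_j}\le1$, condition 1 has probability at most $e^{-La}$ by Markov's inequality. Otherwise, condition 2 has probability at most $e^{-La}$ by Hoeffding's inequality, once $b$ is large in terms of $a$, $\eta$ and $\max_j\|g_j\|_\infty$.

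We have obtained $(1-o(1),he^{-La})$-detectors of cost $Lc(u)$. By (3), $C\ge R$. ∎

## 6. Proof of Theorem 3

### (a) Finite alphabets

Let $\mathcal X=\{0,+,-\}$, $\mathcal Y=\{+,-,*\}$ and $c(\pm)=1$. In every state, the free letter produces a uniformly random sign. Put
$$k_{j+1}=2^{k_j^4},\qquad\tau_j=1-(1-\varepsilon)^{1/k_j},\qquad\eta_j=k_j^{-3}.$$
With $\lambda=-\log(1-\varepsilon)$, we have $\varepsilon/k_j\le\tau_j\le\lambda/k_j$. Choose the integer $k_1$ large enough that $\eta_j\le\tau_j$ for all $j$.

In state $j\ge1$, a sign is received correctly with probability $1-\tau_j$, becomes $*$ with probability $\eta_j$, and is flipped otherwise. Each of these states has $D_j(\pm)=\infty$. The only limit state transmits signs without noise and has $D_s(\pm)=\log2$. Proposition 4, applied to the closure, gives $C=\log2$.

Fix $j\ge2$, and put $k=k_j$ and $M=2^k$.

**An unrestricted code.** Send the $k$ bits uncoded, as signs. Then send the message again by an orthogonal code whose pulse consists of
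$$\ell=\lceil k_{j-1}^3\log(1/\varepsilon)\rceil=o(\log k)$$
plus signs. If a row contains $*$, output that row, which is necessarily correct. Otherwise read the uncoded bits.

In a state $i<j$, the error is at most $(1-\eta_i)^\ell\le\varepsilon$. In a state $i\ge j$, it is at most $1-(1-\tau_i)^k\le\varepsilon$. Thus $E^*(2^k,\varepsilon)\le k+o(\log k)$.

**Orthogonal codes.** Consider an orthogonal code of cost at most $w=k+t$, where $t$ is an integer with $0\le t\le k$. By adding letters that the decoder ignores, we may assume that its pulse has exactly $w$ nonzero letters.

Work in state $j$. A $*$ appears with probability at most $w\eta_j$. On arrays without $*$, let $L_m$ be the likelihood ratio of message $m$ against complete silence. If row $m$ matches all $w$ signs of the pulse, then $L_m=2^w(1-\tau_j)^w\le2^w(1-\varepsilon)$. Otherwise $L_m\le2^w\tau_j$. The average success probability of any decoder is therefore at most
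$$w\eta_j+\frac1M\mathbb E_{\rm silence}\max_mL_m\ \le\ w\eta_j+2^t\tau_j+(1-\varepsilon)2^t\big[1-(1-2^{-w})^M\big].$$
The first two terms on the right sum to at most $(\lambda+2)2^t/k$. Also,
$$2^t\big[1-(1-2^{-w})^M\big]=\frac1M\sum_{i=0}^{M-1}(1-2^{-w})^i\le\frac12+\frac12e^{-2^{-t-1}}\le1-2^{-t-3}.$$
Success probability at least $1-\varepsilon$ thus requires
$$(1-\varepsilon)2^{-t-3}\le(\lambda+2)2^t/k.$$
Hence $t\ge\frac12\log_2k-O(1)$, and so $E^\perp(2^k,\varepsilon)\ge k+\frac12\log_2k-O(1)$. ∎

### (b) A countable input alphabet

Let $\mathcal Y=[0,1)$. The nonzero inputs are the dyadic intervals. An interval $I$ of length $2^{-j}$ has *level* $j$, costs $j+2$, and produces the uniform law $U_I$ in every state. The states are also dyadic intervals, with
$$Q_s=\tfrac12U_{[0,1)}+\tfrac12U_s.$$

Sending one letter of level $k$ conveys $k$ bits without error. Thus $E^*(2^k,\varepsilon)\le k+2$ and $C\ge\log 2$. A letter $I$ of level $j$ satisfies $dU_I/dQ_s\le2^{j+1}$, so the upper bound in Proposition 4 gives $C=\log2$. When $s=I$, this likelihood ratio is at most $2$.

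Take an orthogonal code with $2^k$ messages and error at most $\varepsilon$, where $k$ is large. Let its nonzero pulse letters have levels $j_0\ge j_1\ge\dots\ge j_h$, and choose the state equal to the letter of level $j_0$. Put
$$T=\sum_{i=1}^h(j_i+1)\le h(j_0+1).$$
Every codeword has likelihood ratio at most $2^{T+1}$ against silence. Summing over the decoding sets gives $2^k(1-\varepsilon)\le2^{T+1}$, so $T\ge k-O(1)$. The cost is
$$T+h+j_0+2\ \ge\ T+2\sqrt{h(j_0+1)}\ \ge\ T+2\sqrt T\ \ge\ k+2\sqrt k-O(1).\qquad∎$$

## 7. Proof of Theorem 5

**Lemma 9.** Consider a plain code with $M\ge3$ rows and pulse length $k$. For every state, sent message $m$ and threshold $\gamma$, decoder (1) errs with probability at most
$$\Pr(S_m<\gamma)+M(1-2/M)^{-k}(k+1)^{|\mathcal X||\mathcal Y|}e^{-\gamma}.\tag{8}$$

*Proof.* Condition on row $m$ and on $\hat Q$. The other entries then form a uniformly random arrangement of a fixed multiset, in which each $y$ occurs at most $Mk\hat Q(y)$ times. A given wrong row is a sample without replacement, with more than $(M-2)k$ entries remaining at each draw. It therefore equals $(y_1,\dots,y_k)$ with probability at most $(1-2/M)^{-k}\prod_i\hat Q(y_i)$.

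Under the product law $\hat Q^k$, the method of types bounds the probability of a given tuple of empirical distributions $(P_x)$ by $\exp(-\sum_xt_xD(P_x\|\hat Q))$. There are at most $(k+1)^{|\mathcal X||\mathcal Y|}$ such tuples. Sum over those with score at least $\gamma$, and then over the wrong rows. ∎

### First order

Let $0<R<R_1<R_2<C$. By Proposition 4, some $r\in\mathcal R$ has $\inf_sD(r,s)>R_2$. Take $t_x=\lfloor\nu r(x)\rfloor$, $M=\lceil e^{R\nu}\rceil$ and $\gamma=R_1\nu$.

The function $F((P_x),Q)=\sum_{x:r(x)>0}r(x)D(P_x\|Q)$ is lower semicontinuous. The open set $\{F>R_2\}$ contains the compact set of true tuples $((W_s(\cdot|x)),Q_s)$, so it contains a neighbourhood of fixed radius around that set.

The sent row changes each coordinate of $\hat Q$ by at most $1/M$. By Chebyshev's inequality, $((\hat P_{m,x}),\hat Q)$ lies in this neighbourhood with probability tending to one, uniformly in $s$ and $m$. On that event, $S_m\ge(1-o(1))\nu R_2\ge\gamma$. Both terms of (8) tend to zero, which proves (a).

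### A uniform quantile estimate

From now on, assume the hypotheses of (b). Implied constants depend only on the channel and $\varepsilon$. By compactness, $Q_s(y)\ge\kappa$ for some $\kappa>0$. The functions $D_s(x)$ and $V_s(x)$ are continuous in $s$, and hence bounded.

For a word $u$ with $t_x$ copies of each $x\in\mathcal X'$, let
$$\Lambda=\sum_i\log\frac{W_s(Y_i|u_i)}{Q_s(Y_i)},\qquad Y\sim W_s^u.$$
Its mean is $\mu=\sum_xt_xD_s(x)$ and its variance is $\sigma^2=\sum_xt_xV_s(x)$. If $\|t-\nu r\|_\infty=O(1)$, then uniformly in $s$,
$$\mu+z\sigma=\nu D(r,s)+z\sqrt{\nu V(r,s)}+O(1).\tag{9}$$

**Lemma 10.** There is a constant $A$ such that, for all large $\nu$, all $s$ and all words of cost at most $\nu$,
$$\Pr(\Lambda\le\mu+z\sigma-A\log\nu)\le\varepsilon-\frac2\nu,\qquad\Pr(\Lambda\le\mu+z\sigma+A\log\nu)\ge\varepsilon+\frac2\nu.$$

*Proof.* At input $x$ and output $y$, a centred summand has absolute value at most $|\log W_s(y|x)|+2\log(1/\kappa)$. Outputs with $W_s(y|x)\ge\nu^{-2}$ contribute $O(\log\nu)V_s(x)$ to its third absolute moment. The other outputs contribute $O(\nu^{-2}\log^3\nu)$. There are $O(\nu)$ nonzero summands, so the sum $\rho$ of the third absolute central moments satisfies
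$$\rho\le B(\sigma^2+1),\qquad B=A_0\log\nu\ge1,$$
for a constant $A_0$. Put $\tau=\frac12\min(\varepsilon,1-\varepsilon)$ and assume $\nu\ge4/\tau$.

Suppose first that $\sigma\ge4B/\tau$. The Berry–Esseen theorem gives
$$\sup_a|\Pr(\Lambda\le\mu+a\sigma)-\Phi(a)|\le\rho/\sigma^3\le2B/\sigma.$$
Put $\Delta=2B/\sigma+2/\nu\le\tau$. The two required probability bounds hold at the thresholds $\mu+\sigma\Phi^{-1}(\varepsilon\mp\Delta)$. Since $\Phi^{-1}$ is Lipschitz on $[\varepsilon-\tau,\varepsilon+\tau]$, these thresholds differ from $\mu+z\sigma$ by $O(\sigma\Delta)=O(\log\nu)$.

If instead $\sigma<4B/\tau$, then $z\sigma=O(\log\nu)$. Chebyshev's inequality gives $\Pr(|\Lambda-\mu|\ge4B\tau^{-3/2})\le\tau$, and both bounds again follow. ∎

### Converse

Take a code with $M$ messages, cost at most $\nu$ and maximal error at most $\varepsilon$. As in Step 1 of Lemma 8, some $N\ge M/(w+1)^d$ codewords share a composition.

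Append copies of a cheapest nonzero letter to these words, ignored by the decoder, until their cost lies in $(\nu-c_{\min},\nu]$. Their composition $t$ then satisfies $\|t-\nu r\|_\infty=O(1)$, where $r=t/\sum_xt_xc(x)\in\mathcal R$.

Fix $s$. By (4), one of these messages has $q_s(m)\le1/N$. Splitting its decoding set according to whether $\Lambda>\gamma$ gives
$$1-\varepsilon\le\Pr(\Lambda>\gamma)+e^\gamma/N.$$
With $\gamma=\mu+z\sigma+A\log\nu$, Lemma 10 yields $N\le\nu e^\gamma$. This holds for every $s$ with the same $t$. By (9), $\log M\le G(\nu)+O(\log\nu)$.

### Achievability

Let $r$ attain the maximum in $G(\nu)$. Use a plain pulse with $t_x=\lfloor\nu r(x)\rfloor$, so that its length is $k=\Theta(\nu)$. Set
$$\gamma=\min_s(\mu+z\sigma)-A\log\nu-1,\qquad M=\Big\lfloor\frac{e^\gamma}{2\nu(k+1)^{|\mathcal X||\mathcal Y|}}\Big\rfloor.$$
Since $G(\nu)=\nu C+O(\sqrt\nu)$ and $C>0$, the size $M$ grows exponentially, and $\log M=G(\nu)-O(\log\nu)$. For large $\nu$, we have $(1-2/M)^{-k}\le2$, so the second term of (8) is at most $1/\nu$.

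Each $\hat Q(y)$ has mean at most $Q_s(y)+1/M$ and variance at most $1/M$. Since $Q_s(y)\ge\kappa$, Chebyshev's inequality shows that $\hat Q(y)\le(1+1/k)Q_s(y)$ for all $y$, except with probability at most $1/\nu$. Empirical distributions maximize likelihood, so on this event the sent row satisfies
$$S_m\ge\sum_i\log\frac{W_s(Y_{m,i}|u_i)}{\hat Q(Y_{m,i})}\ge\Lambda-1.$$
By Lemmas 9 and 10, the maximal error is at most $(\varepsilon-2/\nu)+1/\nu+1/\nu=\varepsilon$.

### The coefficient in (2)

Put $g(r,s)=z\sqrt{V(r,s)}$, which is continuous on the compact set $\mathcal R\times\mathcal S$. Write $D(r,\pi)$ and $g(r,\pi)$ for the integrals over $s$ against a probability measure $\pi$. Define
$$\psi(\pi)=\max_rD(r,\pi),\qquad v(h)=\max_r\min_s\,[D(r,s)+hg(r,s)].$$
Then $G(\nu)=\nu\,v(\nu^{-1/2})$.

We use the minimax theorem for continuous biaffine functions on products of compact convex sets [13], with the weak topology on measures. Together with Proposition 4, it gives $\min_\pi\psi(\pi)=C$. Thus $\Pi^*=\{\psi=C\}$ is nonempty and compact. We must show that
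$$\lim_{h\downarrow0}\frac{v(h)-C}h=\max_{r\in\mathcal R^*}\min_{\pi\in\Pi^*}g(r,\pi).\tag{10}$$

*Upper bound.* Choose a sequence $h\downarrow0$ attaining the upper limit, along which maximizers $r_h$ converge to some $r^*$. Since $v(h)\to C$, we have $r^*\in\mathcal R^*$. For every $\pi\in\Pi^*$,
$$v(h)\le D(r_h,\pi)+hg(r_h,\pi)\le C+hg(r_h,\pi).$$
The upper limit is therefore at most $\min_{\pi\in\Pi^*}g(r^*,\pi)$.

*Lower bound.* Fix $r^*\in\mathcal R^*$ and $\eta>0$. By uniform continuity, there is $\lambda\in(0,1)$ with
$$g((1-\lambda)r^*+\lambda r,s)\ge g(r^*,s)-\eta\qquad\text{for all }r,s.$$
Restrict the maximum defining $v(h)$ to points $(1-\lambda)r^*+\lambda r$. Using $D(r^*,s)\ge C$ and then the minimax theorem, we get
$$\begin{aligned}v(h)+h\eta&\ge(1-\lambda)C+\max_r\min_\pi\,[\lambda D(r,\pi)+hg(r^*,\pi)]\\&=C+\min_\pi\,[\lambda(\psi(\pi)-C)+hg(r^*,\pi)].\end{aligned}$$
Let $\pi_h$ attain the last minimum. Comparison with any element of $\Pi^*$ shows that $\psi(\pi_h)\to C$, so every limit point of $\pi_h$ lies in $\Pi^*$. Since $\psi\ge C$,
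$$\liminf_{h\downarrow0}\frac{v(h)-C}h\ge\min_{\pi\in\Pi^*}g(r^*,\pi)-\eta.$$
Let $\eta\downarrow0$ and maximize over $r^*$. This proves (10), and with it Theorem 5. ∎

## 8. Scope

Theorems 1(a) and 5 use exactly the codebooks of [1], with no training phase. Theorem 2 allows zeros in the pulse, and its construction may use very many of them. Theorems 2, 3 and 5(b) concern maximal error. Theorem 3 shows that the order of the loss in Theorem 2(b) is optimal, but does not determine the best constant. The separate question in [1] about bandwidth efficiency is not addressed here.

## References

1. W. Zhang and U. Mitra, *Orthogonal codes for robust low-cost communication*, arXiv:cs/0702108.
2. S. Verdú, *On channel capacity per unit cost*, IEEE Trans. Inf. Theory 36 (1990).
3. D. Ding, D. S. Pavlichin and M. M. Wilde, *Quantum channel capacities per unit cost*, arXiv:1705.08878.
4. Y. Polyanskiy, H. V. Poor and S. Verdú, *Minimum energy to send k bits through the Gaussian channel with and without feedback*, IEEE Trans. Inf. Theory 57 (2011).
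5. A. Mulgund, *Stochastic domination of Gaussian maxima: a resolution of the weak simplex conjecture*, arXiv:2607.14087.
6. E. Abbe and L. Zheng, *Linear universal decoding for compound channels: a local to global geometric approach*, arXiv:0809.5217.
7. Y. Polyanskiy, *On dispersion of compound DMCs*, Proc. Allerton Conference, 2013.
8. Y. Polyanskiy, H. V. Poor and S. Verdú, *Channel coding rate in the finite blocklength regime*, IEEE Trans. Inf. Theory 56 (2010).
9. Y. Li, S. Nitinawarat and V. V. Veeravalli, *Universal outlier hypothesis testing*, arXiv:1302.4776.
10. B. C. Geiger, T. Koch, J. Mihaljević and M. Toller, *Universal outlier hypothesis testing via mean- and median-based tests*, arXiv:2601.00712.
11. H. D. Mills, *Marginal values of matrix games and linear programs*, in Linear Inequalities and Related Systems, Princeton University Press, 1956.
12. S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
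13. M. Sion, *On general minimax theorems*, Pacific J. Math. 8 (1958).
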